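# Free boundary $n$-harmonic maps of the ball that are not Möbius transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study critical points of the conformal $n$-energy among maps from the unit ball of $\mathbb R^n$, $n\ge3$, whose boundary values lie in the unit sphere. Martino, Mazowiecka and Rodiac asked whether any such critical point has more energy than a Möbius transformation. We show that the answer is yes in every dimension. Every degree is realized, and the energies are not all integer multiples of the Möbius energy. If $n\ge4$, every degree contains solutions of arbitrarily large energy. If $n=3$, this holds in degree zero. We also obtain analogous results for $n$-harmonic self-maps of $\mathbb S^n$ and for the $n$-dimensional $H$-system.

## 1. Introduction

Consider the free boundary problem
$$
\begin{cases}
\operatorname{div}(|du|^{n-2}du)=0 &\text{in }\Omega,\\
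|u|=1,\quad |du|^{n-2}\partial_\nu u\parallel u &\text{on }\partial\Omega,
\end{cases}
\tag{1.1}
$$
where $u:\Omega\to\mathbb R^n$ and $\Omega\subset\mathbb R^n$ is a bounded domain whose closure is $C^1$-diffeomorphic to that of the unit ball $B$. Set
$$
\mathcal I:=\{u\in W^{1,n}(\Omega,\mathbb R^n):|u|=1\text{ a.e. on }\partial\Omega\},\qquad E(u):=\int_\Omega|du|^n .
$$
A *solution* of (1.1) is a map $u\in\mathcal I$ such that $E'(u)\phi=0$ for every $\phi\in W^{1,n}(\Omega,\mathbb R^n)$ with $\phi\cdot u=0$ on $\partial\Omega$. Every $u\in\mathcal I$ has an integer degree
$$
\deg u=\frac1{|B|}\int_\Omega\det du, \tag{1.2}
$$
which is the Brouwer degree of the trace when the trace is continuous; see [3] and [9, Section 2.1].

For $n=2$ the nonconstant solutions in the disc are the finite Blaschke products and their conjugates [1, 10]. In particular, the energy of a solution is $2\pi|\deg u|$.

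For $n\ge3$, set $\mathfrak e:=n^{n/2}|B|$. This is the energy of the Möbius transformations of $B$. Martino, Mazowiecka and Rodiac proved in [9, Theorem 1.1] that, for $\Omega=B$,
$$
E(u)\ge|\deg u|\,\mathfrak e\quad\text{for all }u\in\mathcal I,\qquad\text{with strict inequality if }|\deg u|\ge2 .\tag{1.3}
$$
They also proved that $|d|\mathfrak e$ is the infimum in degree $d$, so there are no minimizers if $|d|\ge2$. They then established an energy gap above $\mathfrak e$ and used it to find a solution of degree one in domains close to $B$.

The solutions in $B$ are the bubbles of (1.1), so their energies govern the loss of compactness in any domain. The third open problem in [9] asks for the first solution in $B$ with energy larger than $\mathfrak e$, and whether there is one at all. We settle the existence question.

Write $x=(z,y)\in\mathbb C\times\mathbb R^{n-2}$. We call $\Omega$ *symmetric* if there is a $C^1$-diffeomorphism $\Phi:\overline B\to\overline\Omega$ that commutes with $O(2)\times O(n-2)$. Examples are the ellipsoids $|z|^2+\kappa|y|^2<1$, for any $\kappa>0$.

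**Theorem 1.1.** *Let $n\ge3$.*

*(i) If $\Omega$ is symmetric, then (1.1) has a solution of degree $d$ for every $d\ne0$.*

*(ii) If $\Omega=B$ and $|d|\ge2$, there is such a solution $u$ with*
$$
|d|\,\mathfrak e<E(u)<\frac{d^2+1}{2}\,\mathfrak e .
$$

Thus, in every dimension $n\ge3$, the ball carries a solution with energy in $(2\mathfrak e,\frac52\mathfrak e)$, and the planar quantization of energy fails. Statement (i) gives solutions of degree one in domains that are far from a ball, which bears on the first open problem in [9].

The next two results show that the degree does not bound the energy.

**Theorem 1.2.** *If $n\ge4$ and $\Omega$ is symmetric, then, for every $d\in\mathbb Z$, problem (1.1) has solutions of degree $d$ with arbitrarily large energy.*

In particular, for $n\geq4$, a solution of degree one in the ball need not be a Möbius transformation.

**Theorem 1.3.** *Let $n=3$ and $\Omega=B$. There are $k_0\in\mathbb N$ and $c>0$ such that, for every integer $k\ge k_0$, problem (1.1) has a solution $u_k$ of degree zero with $ck\le E(u_k)\le c^{-1}k$.*

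Our solutions minimize $E$ in classes of equivariant maps. On the boundary, the symmetries are those of the join and Hopf constructions of Smith [14]. Equivariant $p$-harmonic maps between spheres were studied by Xu and Yang [16] and by Fardoun [6]. As in the work of Lions [8] and Ding [5], energy cannot concentrate at a point whose orbit is infinite. For $n\ge4$ this allows us to prescribe, besides the degree, how many times the map winds along a meridian.

In dimension three the poles have finite orbits, and winding can be lost there. A competitor for Theorem 1.3 has two transition layers, which may separate and escape to the poles. They repel each other through the rotating component of $u$, whose range is of order $1/k$, and attract each other through the axial component, whose range is of order one. We prove that the attraction prevails for large $k$. Strict energy inequalities due to a dominant attraction are used to recover compactness in [13], for the Yang–Mills functional, and in [4, Section 4], for Schrödinger systems. Since (1.1) is degenerate, we do not rely on asymptotic expansions of the layers. We argue by contradiction, using Widman's hole-filling technique [15].

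The method also applies to two other conformally invariant problems. For $u:\mathbb S^n\to\mathbb R^{n+1}$ define $N(u)$ by $N(u)\cdot\xi=\det(\xi,\partial_1u,\dots,\partial_nu)$ in an oriented orthonormal frame. The $H$-system is
$$
-\operatorname{div}(|du|^{n-2}du)=n^{n/2}N(u)\qquad\text{on }\mathbb S^n. \tag{1.4}
$$
For $n=2$, all solutions of (1.4) and all harmonic maps $\mathbb S^2\to\mathbb S^2$ are weakly conformal; see Brezis and Coron [2] and Lemaire [7].

**Theorem 1.4.** *Let $n\ge3$.*

*(i) For every $d\in\mathbb Z$ there are continuous weakly $n$-harmonic maps $\mathbb S^n\to\mathbb S^n$ of degree $d$ with arbitrarily large energy.*

*(ii) The system (1.4) has continuous weak solutions in $W^{1,n}$, with arbitrarily large energy, that are not weakly conformal.*

We do not determine the exact size of the energy gap above $\mathfrak e$. We also leave open whether, for $n=3$, every solution of degree one in $B$ is a Möbius transformation.

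Section 2 introduces the equivariant classes, and Section 3 deals with their minimizing sequences. Theorems 1.1 and 1.2 are proved in Section 4, Theorem 1.3 in Section 5, and Theorem 1.4 in Section 6.

## 2. The variational setting

Let $\Omega$ be symmetric. Composing with $\Phi$, we regard all maps as defined on $B$. The energy becomes
$$
E(u)=\int_B|du\,(d\Phi)^{-1}|^n\,|\det d\Phi| .
$$
This functional is convex, of class $C^1$, and comparable to $\int_B|du|^n$. It is invariant under $O(2)\times O(n-2)$ acting on the domain and under $O(n)$ acting on the target. A reflection of the target changes the sign of the degree, so it suffices to find solutions of degree $\pm d$ with $d\ge0$.

### 2.1. The symmetries

Write $u=(u',u'')\in\mathbb C\times\mathbb R^{n-2}$. For $d\ge1$, let $\mathcal I^d$ be the set of $u\in\mathcal I$ such that, for all $\varphi\in\mathbb R$ and $\alpha\in O(n-2)$,
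$$
u(e^{i\varphi}z,\alpha y)=(e^{id\varphi}u',\alpha u'')(z,y),\qquad u(\bar z,y)=(\overline{u'},u'')(z,y). \tag{2.1}
$$

For $d=0$ and $n\ge4$, write $x=(z_1,z_2,\eta)\in\mathbb C\times\mathbb C\times\mathbb R^{n-4}$ and $u=(u_1,u_2,u_3,u_4)\in\mathbb C\times\mathbb R\times\mathbb R\times\mathbb R^{n-4}$. Let $\mathcal I^0$ be the set of $u\in\mathcal I$ such that $u_3\equiv0$ and, for all $\varphi,\psi\in\mathbb R$ and $\alpha\in O(n-4)$,
$$
u(e^{i\varphi}z_1,e^{i\psi}z_2,\alpha\eta)=(e^{i(\varphi+\psi)}u_1,u_2,0,\alpha u_4)(x),\qquad
u(\bar z_1,\bar z_2,\eta)=(\bar u_1,u_2,0,u_4)(x). \tag{2.2}
$$

Each $\mathcal I^d$ is the fixed point set $\mathcal I^G$ of a compact group $G\subset(O(2)\times O(n-2))\times O(n)$, acting by $(g,h)u:=h\circ u\circ g^{-1}$. The condition $u_3\equiv0$ is invariance under a reflection of the target. We need the following version of the principle of symmetric criticality [12], which holds for any such group.

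**Lemma 2.1.** *Let $u\in\mathcal I^G$ be bounded. Assume that $E(u)\le E(\tilde u)$ for every bounded $\tilde u\in\mathcal I^G$ with $|\tilde u-u|\le\frac12$ a.e. on $\partial B$. Then $u$ solves (1.1).*

*Proof.* Let $\phi\in W^{1,n}$ satisfy $\phi\cdot u=0$ on $\partial B$. The truncations $\phi\min\{1,M/|\phi|\}$ have the same property and converge to $\phi$ in $W^{1,n}$ as $M\to\infty$. So we may assume that $\phi$ is bounded.

Averaging $\phi$ over $G$ preserves these properties and does not change $E'(u)\phi$, because $E$ and $u$ are $G$-invariant. So we may also assume that $\phi$ is fixed by $G$. Then
$$
u_\tau:=\frac{u+\tau\phi}{\sqrt{1+\tau^2|\phi|^2}}\in\mathcal I^G,\qquad u_\tau=u+\tau\phi+O(\tau^2)\quad\text{in }W^{1,n}\cap L^\infty .
$$
Since $E(u_\tau)\ge E(u)$ for small $|\tau|$, we get $E'(u)\phi=0$. ∎

**Lemma 2.2.** *Let $P$ be a two-dimensional subspace of $\mathbb R^n$ and let $u\in W^{1,n}(B,\mathbb R^n)$. Assume that $|du|$ is invariant under the rotations that fix $P^\perp$ pointwise. Then $u$ is continuous on $\overline B\smallsetminus P^\perp$ and, for each compact subset $K$ of this set,*
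$$
|u(x)-u(x')|\le C_K\|du\|_{L^n(B)}\,|x-x'|^{1/n}\qquad\text{for all }x,x'\in K,
$$
*with $C_K$ independent of $u$.*

*Proof.* If $\operatorname{dist}(x,P^\perp)\ge\delta$ and $r\le\delta/2$, the ball $B_r(x)$ has at least $c\delta/r$ pairwise disjoint images under these rotations. Hence
$$
\int_{B\cap B_r(x)}|du|^n\le\frac{r}{c\delta}\int_B|du|^n .
$$
Extend $u$ across $\partial B$ by inversion. Morrey's Dirichlet growth theorem [11, Theorem 3.5.2] states that a bound $\int_{B_r}|du|^n\le M^nr^{n\sigma}$ on all small balls, with $\sigma\in(0,1)$, implies a local $C^{0,\sigma}$ estimate with constant $CM$. We apply it with $\sigma=1/n$. As $\overline B\smallsetminus P^\perp$ is connected, the local estimate yields the one on $K$. ∎

### 2.2. Axially symmetric maps in dimension three

Let $n=3$ and $k\in\mathbb N$. The ball is conformal to a half-space, hence to the cylinder $\mathbb R\times\mathbb S^2_+$. We choose the identification so that it commutes with $O(2)$, the two ends correspond to the poles $(0,\pm1)$, and reversing the factor $\mathbb R$ corresponds to $y\mapsto-y$. We write the points of the cylinder as
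$$
\Big(\frac tk,\ \big(\cos\tfrac sk\ e^{i\varphi},\ \sin\tfrac sk\big)\Big),\qquad (t,s)\in\Sigma:=\mathbb R\times\big(0,\tfrac{k\pi}2\big).
$$
The line $s=0$ corresponds to $\partial B$.

A map with $u(e^{i\varphi}z,y)=(e^{ik\varphi}u',u'')(z,y)$ and $u(\bar z,y)=(\overline{u'},u'')(z,y)$ has the form $u=(ae^{ik\varphi},b)$, where $v=(a,b):\Sigma\to\mathbb R^2$. Set
$$
\rho(s):=\cos\frac sk,\qquad e(v):=\Big(|\nabla v|^2+\frac{a^2}{\rho^2}\Big)^{1/2},\qquad F(v;T,T'):=\int_T^{T'}\!\!\int_0^{k\pi/2}e(v)^3\rho\,ds\,dt,
$$
and $F(v):=F(v;-\infty,\infty)$. By conformal invariance,
$$
\int_B|du|^3=2\pi k\,F(v). \tag{2.3}
$$

Let $\mathcal V_k$ be the set of bounded $v\in W^{1,3}_{\rm loc}(\Sigma,\mathbb R^2)$ with $F(v)<\infty$ and $|v(\cdot,0)|=1$. Each $v\in\mathcal V_k$ defines a map in $\mathcal I$, because the axis has zero area and is therefore removable for $W^{1,3}$.

Note that $|a|\le e(v)$, and that $\rho\ge\frac12$ for $s\le k$. Morrey's inequality in the plane gives an absolute constant $C$ such that
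$$
\operatorname*{osc}_{[T,T+R]\times[0,R]}v\le C\big(R\,F(v;T,T+R)\big)^{1/3}\qquad\text{if }0<R\le k, \tag{2.4}
$$
$$
\max_{t\in[T,T+1]}|a(t,0)|\le C\,F(v;T,T+1)^{1/3}. \tag{2.5}
$$
Hence, if $F(v)<\infty$ and $|v(\cdot,0)|=1$, then $a(t,0)\to0$ as $t\to\pm\infty$, and $b(t,0)$ has limits $b(\pm\infty)\in\{-1,1\}$. In particular, the trace of $u$ is continuous on all of $\partial B$.

### 2.3. The degree and the winding

If $d\ge1$, the trace of every $u\in\mathcal I^d$ is continuous. For $n=3$ this was just shown. For $n\ge4$ it follows from Lemma 2.2, applied to the $z$-plane and to the coordinate planes of $\mathbb R^{n-2}$.

Let $e_1$ be the first basis vector of $\mathbb R^{n-2}$ and consider the arc
$$
\gamma(\theta):=(\sin\theta,\ \cos\theta\ e_1)\in\partial B,\qquad\theta\in[0,\tfrac\pi2].
$$
If $u\in\mathcal I^0$, Lemma 2.2, applied to the $z_1$-plane and the $z_2$-plane, shows that $u$ is continuous near $\gamma$.

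For every $d\ge0$, the symmetries that fix $\gamma(\theta)$ force $u(\gamma(\theta))\in\mathbb R\times\mathbb Re_1$. So there is a continuous function $f$ such that
$$
u(\gamma(\theta))=(\sin f(\theta),\ \cos f(\theta)\,e_1).
$$
The symmetries that fix the endpoints of $\gamma$ give
$$
f(0)\in\pi\mathbb Z,\qquad f(\tfrac\pi2)\in\tfrac\pi2+\pi\mathbb Z\ \text{ if }d\ge1,\qquad f(\tfrac\pi2)\in\pi\mathbb Z\ \text{ if }d=0. \tag{2.6}
$$
We call $w(u):=f(\frac\pi2)-f(0)\in\frac\pi2\mathbb Z$ the *winding* of $u$.

**Proposition 2.3.** *Let $d\ge1$ and $n\ge3$, or $d=0$ and $n\ge4$.*

*(a) Every $u\in\mathcal I^d$ has degree $\pm d$.*

*(b) If $u,\tilde u\in\mathcal I^d$ and $|u-\tilde u|\le\frac12$ on $\gamma$, then $w(u)=w(\tilde u)$.*

*(c) $\mathcal I^d$ contains maps with arbitrarily large winding.*

*Proof.* (a): If $d=0$, then $u_3\equiv0$, so $\deg u=0$ by (1.2). If $d\ge1$, the trace is
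$$
(\sin\theta\,e^{i\varphi},\cos\theta\,\omega)\mapsto(\sin f(\theta)\,e^{id\varphi},\cos f(\theta)\,\omega),\qquad\omega\in\mathbb S^{n-3}.
$$
After a homotopy with fixed endpoints we may assume that $f$ is affine. Pulling back the volume form and using (2.6), we obtain
$$
\deg u=d\,(n-2)\int_{f(0)}^{f(\pi/2)}\sin\xi\,\cos^{n-3}\xi\,d\xi=d\cos^{n-2}f(0)=\pm d .
$$

(b): The angle functions can be chosen so that $|f-\tilde f|<\frac\pi4$. Hence $|w(u)-w(\tilde u)|<\frac\pi2$.

(c): Let $j\in\mathbb N$. If $d\ge1$, take
$$
r(\sin\theta\,e^{i\varphi},\cos\theta\,\omega)\mapsto r\big(\sin((2j+1)\theta)\,e^{id\varphi},\ \cos((2j+1)\theta)\,\omega\big).
$$
If $d=0$, take
$$
(r\sin\theta\,e^{i\varphi},r\cos\theta\,e^{i\psi},\eta)\mapsto\big(r\sin(2j\theta)\,e^{i(\varphi+\psi)},\ r\cos(2j\theta),\ 0,\ \eta\big).
$$
These maps are Lipschitz, belong to $\mathcal I^d$, and have winding at least $j\pi$. ∎

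## 3. Compactness of minimizing sequences

**Proposition 3.1.** *(a) If $n\ge3$ and $d\ge1$, then $E$ has a bounded minimizer on $\mathcal I^d$.*

*(b) If $n\ge4$ and $d\ge0$, then $E$ has a bounded minimizer on each nonempty set $\{u\in\mathcal I^d:w(u)=w_0\}$. Moreover, $w$ is bounded on each subset of $\mathcal I^d$ on which $E$ is bounded.*

*Proof.* Composition with the nearest point projection onto $\overline B$ preserves the symmetries and the trace, and does not increase $E$. So we may take a minimizing sequence with $|u_m|\le1$. A subsequence converges weakly in $W^{1,n}$ to some $u$ with $|u|\le1$. The trace operator into $L^n(\partial B)$ is compact, so $u\in\mathcal I^d$. As $E$ is weakly lower semicontinuous, (a) follows.

If $n\ge4$, Lemma 2.2 shows that maps in $\mathcal I^d$ with bounded energy are equicontinuous near $\gamma$. So their windings are bounded. Furthermore, $u_m\to u$ uniformly on $\gamma$, and $w(u)=w_0$ by Proposition 2.3(b). This proves (b). ∎

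For the rest of this section $n=3$. Define
$$
\mathcal A_k:=\{v\in\mathcal V_k:\ b(-\infty)=1,\ b(+\infty)=-1\},
$$
$$
\mathcal D_k:=\{v\in\mathcal V_k:\ a\text{ is odd and }b\text{ is even in }t,\ \ b(\pm\infty)=1,\ \ b(0,0)=-1\},
$$
and set
$$
\mathfrak a_k:=\inf_{\mathcal A_k}F,\qquad\mathfrak d_k:=\inf_{\mathcal D_k}F.
$$

Given $v\in\mathcal V_k$ and $T\in\mathbb Z$, we call the interval $[T-1,T]$ *positive* if $b(\cdot,0)\ge\frac{\sqrt3}2$ on it, *negative* if $b(\cdot,0)\le-\frac{\sqrt3}2$ on it, and *exceptional* otherwise. An exceptional interval contains a point where $|a(t,0)|>\frac12$. So, by (2.5), there is an absolute constant $c_0>0$ such that
$$
F(v;T-1,T)\ge c_0\qquad\text{if }[T-1,T]\text{ is exceptional}. \tag{3.1}
$$
If $b(\cdot,0)$ changes sign, there is at least one exceptional interval.

The next lemma gives two ways of cutting off a map. It is essential that the first constant does not depend on $k$.

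**Lemma 3.2.** *There are an absolute constant $C_1>1$ and a constant $C(k)$ with the following property. If $v\in\mathcal V_k$, $b(-\infty)=1$ and $[T-1,T]$ is negative, then*
$$
\tfrac12\mathfrak d_k\le F(v;-\infty,T-1)+C_1F(v;T-1,T), \tag{3.2}
$$
$$
\mathfrak a_k\le F(v;-\infty,T-1)+C(k)F(v;T-1,T). \tag{3.3}
$$

*Proof.* The function $h(a):=\big(1-\min\{a^2,\frac14\}\big)^{1/2}$ is $1$-Lipschitz and $h(0)=1$. For $t\in[T-1,T]$ set
$$
\chi(t):=T-t,\qquad g:=b+h(a).
$$
Since the interval is negative, $|a(t,0)|\le\frac12$ and $g(t,0)=0$ there. Also $|\nabla g|\le2e(v)$.

To prove (3.2), let $\tilde v:=v$ for $t\le T-1$ and
$$
\tilde v:=(\chi a,\ g-h(\chi a))\qquad\text{for }T-1\le t\le T .
$$
The two definitions agree at $t=T-1$, and $|\tilde v(t,0)|=1$. As $|a|\le e(v)$, we have $e(\tilde v)\le Ce(v)$ with an absolute constant $C$. The first component of $\tilde v$ vanishes at $t=T$, and $\tilde v(T,0)=(0,-1)$. Extend the first component oddly and the second one evenly across $t=T$. A translation of the resulting map belongs to $\mathcal D_k$, and (3.2) follows.

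To prove (3.3), take instead
$$
\tilde v:=(\chi a,\ \chi g-h(\chi a))\quad\text{for }T-1\le t\le T,\qquad\tilde v:=(0,-1)\quad\text{for }t\ge T .
$$
Then $\tilde v\in\mathcal A_k$, and $e(\tilde v)\le C(e(v)+|g|)$ for $T-1\le t\le T$. Since $g(t,0)=0$ and $\rho$ is decreasing, Hölder's inequality gives
$$
|g(t,s)|^3\rho(s)\le s^2\int_0^s|\partial_sg(t,\sigma)|^3\rho(\sigma)\,d\sigma .
$$
Integrating this inequality we obtain (3.3). ∎

**Proposition 3.3.** *If $\mathfrak d_k<2\mathfrak a_k$, then $\mathfrak d_k$ is attained.*

*Proof.* Let $(v_m)$ be a minimizing sequence in $\mathcal D_k$. Projecting onto the unit disc, we may assume that $|v_m|\le1$. A subsequence converges to some $v=(a,b)$ weakly in $W^{1,3}_{\rm loc}$ and, by (2.4), locally uniformly on the line $s=0$. Then $v\in\mathcal V_k$, $a$ is odd and $b$ is even in $t$, $b(0,0)=-1$, and $F(v)\le\mathfrak d_k$. It remains to show that $b(-\infty)=1$.

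Assume that $b(-\infty)=-1$ and fix $L\in\mathbb N$. There are $L$ intervals $[T-1,T]\subset(-\infty,0)$, $T\in\mathbb Z$, on which $b(\cdot,0)<-\frac9{10}$. For large $m$ all of them are negative for $v_m$, and one of them satisfies $F(v_m;T-1,T)\le F(v_m)/L$. Applying (3.3) to $v_m$ we get
$$
\mathfrak a_k\le\Big(\frac12+\frac{C(k)}L\Big)F(v_m).
$$
Letting $m\to\infty$ and then $L\to\infty$ gives $2\mathfrak a_k\le\mathfrak d_k$, contrary to our assumption. ∎

## 4. Existence of solutions of prescribed degree

We estimate the minimum on $\mathcal I^d$ with a $d$-fold winding map whose distortion is bounded independently of $n$.

**Proposition 4.1.** *If $\Omega=B$ and $d\ge2$, then $\inf_{\mathcal I^d}E<\frac{d^2+1}2\,\mathfrak e$.*

*Proof.* Write the points of $\mathbb S^n$ as $(z,Y)\in\mathbb C\times\mathbb R^{n-1}$, and let $\mathbb S^n_+$ be the hemisphere where the last coordinate is positive. The inverse stereographic projection $\sigma:B\to\mathbb S^n_+$ is conformal and commutes with $O(2)\times O(n-2)$. Set $\beta:=\sqrt{2/(d^2+1)}<1$ and
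$$
\Psi(|z|e^{i\varphi},Y):=\frac{(\beta|z|e^{id\varphi},\,Y)}{D},\qquad D:=\sqrt{\beta^2|z|^2+|Y|^2}\in[\beta,1].
$$
The map $u:=\sigma^{-1}\circ\Psi\circ\sigma$ is Lipschitz, belongs to $\mathcal I^d$, has degree $d$, and satisfies $\det du>0$ a.e.

If $|z|=\sin\theta$, then $\Psi$ sends the angle $\theta$ to $\arctan(\beta\tan\theta)$. So the singular values of $d\Psi$ are $\beta/D^2$, $\beta d/D$ and $1/D$, the last one with multiplicity $n-2$. Those of $du$ are therefore proportional to
$$
q,\ \ \beta d,\ \ 1,\dots,1,\qquad\text{where }q:=\beta/D\in[\beta,1].
$$
Now $\beta^2d^2-2=-\beta^2$, and $q\mapsto e^{q^2/2}/q$ is strictly decreasing on $(0,1]$. Since $q>\beta$ a.e., we get
$$
\frac{|du|^n}{n^{n/2}\det du}=\frac1{\beta dq}\Big(1+\frac{q^2-\beta^2}n\Big)^{n/2}\le\frac{e^{(q^2-\beta^2)/2}}{\beta dq}<\frac1{\beta^2d}\qquad\text{a.e.}
$$
Integrating and using (1.2), we conclude that $E(u)<\mathfrak e/\beta^2=\frac{d^2+1}2\,\mathfrak e$. ∎

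*Proof of Theorem 1.1.* Let $d\ge1$ and let $u$ be the minimizer given by Proposition 3.1(a). It solves (1.1) by Lemma 2.1, and it has degree $\pm d$ by Proposition 2.3(a). This proves (i). The bounds in (ii) follow from (1.3) and Proposition 4.1. ∎

*Proof of Theorem 1.2.* Let $d\ge0$. By Propositions 2.3(c) and 3.1(b), there are bounded maps $u_j\in\mathcal I^d$ with $w(u_j)\to\infty$, each of which minimizes $E$ among the maps in $\mathcal I^d$ with the same winding. By Proposition 2.3(b) and Lemma 2.1, they solve (1.1). They have degree $\pm d$ by Proposition 2.3(a), and $E(u_j)\to\infty$ by the last assertion of Proposition 3.1. ∎

## 5. Solutions of degree zero in dimension three

We first note that there is an absolute constant $C_0\ge1$ such that
$$
\mathfrak a_k+1\le C_0\qquad\text{for every }k. \tag{5.1}
$$
Indeed, set
$$
\xi:=\frac\pi2\max\Big\{-1,\min\Big\{1,\frac t{1+s}\Big\}\Big\},\qquad v:=\big((1-s)^+\cos\xi,\ -\sin\xi\big).
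$$
Then $e(v)\le C/(1+s)$ if $|t|\le1+s$, and $e(v)=0$ otherwise. So $v\in\mathcal A_k$ and $F(v)$ is bounded independently of $k$.

**Proposition 5.1.** *There is $k_0\in\mathbb N$ such that $\mathfrak d_k<2\mathfrak a_k$ for every $k\ge k_0$.*

*Proof.* Set $\lambda:=1-1/C_1\in(0,1)$. With $C$ as in (2.4), fix $\ell\in\mathbb N$ so large that
$$
\ell\ge\frac{C_0}{c_0},\qquad\ell>18C_0,\qquad4C_0\lambda^\ell<c_0,\qquad C\,(2C_0\ell^3\lambda^\ell)^{1/3}\le\frac14, \tag{5.2}
$$
and let $k_0:=\ell^3$. Assume, by contradiction, that $\mathfrak d_k\ge2\mathfrak a_k$ for some $k\ge k_0$. Set $\varepsilon:=\lambda^\ell$ and choose $v\in\mathcal A_k$ with $F(v)\le\mathfrak a_k+\varepsilon\le C_0$.

We first show that almost all the energy of $v$ lies in a narrow strip. Let $H(T):=F(v;T,\infty)$. If $[T-1,T]$ is negative, then (3.2) yields
$$
F(v)-\varepsilon\le\mathfrak a_k\le\tfrac12\mathfrak d_k\le F(v)-H(T-1)+C_1\big(H(T-1)-H(T)\big).
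$$
Rearranging, we get
$$
H(T)-\varepsilon\le\lambda\big(H(T-1)-\varepsilon\big). \tag{5.3}
$$

All intervals far to the left are positive, and all those far to the right are negative. Let $T_+$ be the right endpoint of the $\ell$-th negative interval, counted from the left. Since $H$ is nonincreasing, iterating (5.3) gives
$$
F(v;T_+,\infty)\le\varepsilon+\lambda^\ell C_0\le2C_0\lambda^\ell . \tag{5.4}
$$
Let $T_-$ be the left endpoint of the $\ell$-th positive interval, counted from the right. The same argument, applied to $(a,-b)(-t,s)\in\mathcal A_k$, gives
$$
F(v;-\infty,T_-)\le2C_0\lambda^\ell . \tag{5.5}
$$

If $T_+\le T_-$, then $F(v)\le4C_0\lambda^\ell<c_0$, which contradicts (3.1). So $T_-<T_+$. Between $T_-$ and $T_+$ there are at most $\ell$ negative intervals and at most $\ell$ positive ones. By (3.1) and (5.2), there are at most $\ell$ exceptional ones. Hence
$$
0<T_+-T_-\le3\ell .
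$$

Next we show that $b$ cannot make its transition in such a narrow strip. Set $R:=\ell^3\le k$. By (2.4), (5.2), (5.4) and (5.5), the oscillation of $b$ is at most $\frac14$ on each of the squares $[T_+,T_++R]\times[0,R]$ and $[T_--R,T_-]\times[0,R]$. As $b(T_+,0)\le-\frac{\sqrt3}2$ and $b(T_-,0)\ge\frac{\sqrt3}2$, it follows that
$$
b(T_-,s)-b(T_+,s)\ge1\qquad\text{for every }s\in[0,R].
$$
Since $\rho\ge\frac12$ on $[0,R]$, Hölder's inequality gives
$$
C_0\ge F(v)\ge\frac12\int_0^R\!\!\int_{T_-}^{T_+}|\partial_tb|^3\,dt\,ds\ge\frac{R}{2(3\ell)^2}=\frac\ell{18}.
$$
This contradicts (5.2). ∎

*Proof of Theorem 1.3.* Let $k\ge k_0$. By Propositions 3.3 and 5.1, $\mathfrak d_k$ is attained at some $v=(a,b)\in\mathcal D_k$. Set $u_k:=(ae^{ik\varphi},b)$. This map has the symmetries of Section 2.2 and satisfies
$$
u_k(z,-y)=(-u_k',u_k'')(z,y). \tag{5.6}
$$
Let $G$ be the compact group generated by these symmetries.

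A bounded map in $\mathcal I^G$ corresponds to some $(\tilde a,\tilde b)\in\mathcal V_k$ with $\tilde a$ odd and $\tilde b$ even in $t$. The values $\tilde b(0,0)$ and $\tilde b(\pm\infty)$ then lie in $\{-1,1\}$. If the map is within $\frac12$ of $u_k$ on $\partial B$, these values coincide with those of $b$, so $(\tilde a,\tilde b)\in\mathcal D_k$. By (2.3) and Lemma 2.1, $u_k$ solves (1.1).

In (5.6) the isometry of the domain reverses orientation and that of the target preserves it. Hence $\deg u_k=0$. Finally, $c_0\le\mathfrak d_k\le2C_0$ by (3.1), (5.1) and Proposition 5.1, and $E(u_k)=2\pi k\,\mathfrak d_k$ by (2.3). ∎

## 6. The corresponding problems on the sphere

In this section $E(u):=\int_{\mathbb S^n}|du|^n$. We impose (2.1) or (2.2), with $n+1\ge4$ in place of $n$, on maps $\mathbb S^n\to\mathbb R^{n+1}$. Lemma 2.2 holds on $\mathbb S^n$ with the same proof, because $\mathbb S^n$ has dimension $n$.

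*Proof of Theorem 1.4.* (i): The winding, and the conclusions of Proposition 2.3, involve only the values of a map on the sphere. So they carry over to equivariant maps in $W^{1,n}(\mathbb S^n,\mathbb S^n)$. As in Proposition 3.1(b), the energy has a minimizer for each attained value of the winding, and these minima tend to infinity with the winding.

If $\phi\cdot u=0$ a.e., the maps $u_\tau$ in the proof of Lemma 2.1 take values in $\mathbb S^n$. That proof therefore shows that the minimizers are weakly $n$-harmonic. Finally, weakly $n$-harmonic maps from an $n$-dimensional domain into a round sphere are continuous [17].

(ii): Let $d\ge2$ and let $X$ be the space of maps in $W^{1,n}(\mathbb S^n,\mathbb R^{n+1})$ that satisfy (2.1). They have the form
$$
u(\sin\theta\,e^{i\varphi},\cos\theta\,\omega)=(a(\theta)e^{id\varphi},\ b(\theta)\,\omega),\qquad\omega\in\mathbb S^{n-2},
$$
with $a,b$ real, and their mean is zero. By Lemma 2.2, $X$ is compactly embedded in $C^0$.

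Set $V(u):=\int_{\mathbb S^n}u\cdot N(u)$. By Stokes' theorem and density,
$$
V'(u)\phi=(n+1)\int_{\mathbb S^n}\phi\cdot N(u)\qquad\text{for }u,\phi\in W^{1,n}\cap C^0. \tag{6.1}
$$
Moreover $|N(u)|\le n^{-n/2}|du|^n$. Integrating (6.1) along segments, we see that $V$ is Lipschitz for the uniform norm on bounded subsets of $X$. Hence $V$ is weakly sequentially continuous on $X$.

A map of degree $d$ into $\mathbb S^n$ has $V>0$. So $\{u\in X:V(u)=1\}$ is nonempty, and $E$ has a minimizer on it. Its Lagrange multiplier is positive, by homogeneity. Both $E$ and $V$ are invariant under the symmetries (2.1). Averaging test functions, we conclude that a positive multiple $u$ of this minimizer is a weak solution of (1.4).

Next we bound its energy from below. Testing (1.4) with $u$ gives $E(u)=n^{n/2}V(u)$. Since $V$ is linear in the first coordinate $u^1$, (6.1) gives $V(u)=(n+1)\int u^1N^1(u)$. It follows that $\|a\|_\infty\ge1/(n+1)$. Comparing the values of $u$ at $\varphi$ and $\varphi+\pi/d$ and using Lemma 2.2, we get
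$$
2\|a\|_\infty\le C\,E(u)^{1/n}d^{-1/n}
$$
with $C$ independent of $d$. Thus $E(u)\ge cd$.

Finally, assume that $u$ is weakly conformal. Since $n\ge3$, this means that
$$
a'^2+b'^2=\frac{d^2a^2}{\sin^2\theta}=\frac{b^2}{\cos^2\theta}\qquad\text{a.e.}
$$
As $u\not\equiv0$, Gronwall's inequality shows that $b$ has no zeros in $[0,\frac\pi2)$. Then $a=\pm\frac1d\,b\tan\theta$, and
$$
b'^2\to(1-d^{-2})\,b(0)^2>0\qquad\text{as }\theta\to0 .
$$
Also, $|du|$ is bounded above and away from zero near $\theta=0$. Test (1.4) with $(0,\zeta(\theta)\omega)$, where $\zeta$ is Lipschitz and supported in $[0,1)$. This gives $|du|^{n-2}b'\sin\theta\cos^{n-2}\theta=O(\theta^2)$, so $b'\to0$ as $\theta\to0$. This is a contradiction. ∎
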